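\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bX}{\mathbf X}
\newcommand{\oh}{\tfrac12}
\newcommand{\quo}{/\!/}
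\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\SL}{\mathrm{SL}}

\title{Classification of integrable extensions\\ of elliptic and Hitchin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We replace the spin variables of a Hitchin system, for any semisimple group and any genus, by an arbitrary Hamiltonian variety $M$, and find the exact number of independent spectral integrals. They form a complete set if and only if $M$ is multiplicity-free. For a cotangent bundle this means that the base is spherical. The main step is a proof of algebraic complete integrability for arbitrary coadjoint orbits in all Lie types. If $M$ is multiplicity-free and is affine or a cotangent bundle, then every level set is Lagrangian, including the singular ones. We apply these results to the elliptic Euler--Arnold top and the spin Calogero--Moser system.
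\end{abstract}

\section{Introduction and summary}

In a Hitchin system with marked points \cite{Hi,Ne}, the residues of the Lax operator run over coadjoint orbits. One can enlarge the system by taking the residues to be the moment map of a bigger symplectic manifold. Olshanetsky \cite{Ol} did this for the elliptic $\SL(N)$ top and the elliptic Calogero--Moser (CM) system with spin, using $T^*(\mathrm{SO}(N)\backslash\SL(N))$. He obtained integrable systems with $N-1$ additional degrees of freedom, and noted the absence of a general theory of such extensions.

His systems are instances of a construction of Levin, Olshanetsky and Zotov \cite{LOZ}, who attach to the marked points the cotangent bundle of the complex symmetric space of maximal rank of a simple group. In both papers, completeness is obtained by comparing the number of spectral invariants with half the dimension. An earlier example is the Sutherland model with two spins \cite{FP,KLOZ}. Here we decide which manifolds can be attached.

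Let $G$ be a complex semisimple adjoint group, and let $\Sigma$ be a smooth projective curve of genus $g\ge0$ with $n\ge1$ marked points. Let $K$ be the simply connected cover of $G^n$. Let $M$ be a smooth irreducible symplectic variety with a Hamiltonian $K$-action and moment map $\mu$. The phase space $\cM(M)$ consists of Higgs bundles with simple poles and finite automorphism group, together with a point of $M$ whose moment equals the residues. The \emph{Hitchin integrals} are the spectral invariants of the Higgs field. For a coadjoint orbit $M=\cO$ this is the usual system.

Two integers $r,c\ge0$ are attached to $M$ in Section 2. The first is the number of independent Casimir functions on $M$. The second vanishes exactly when $M$ is \emph{multiplicity-free}, that is, when its general $K$-orbits are coisotropic. For $M=T^*\cX$ they are the rank and the complexity of $\cX$.

\begin{theorem}\label{t1}
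For every coadjoint orbit $\cO$ of $K$, every non-empty level set of the Hitchin integrals on $\cM(\cO)$ is Lagrangian.
\end{theorem}

\begin{theorem}\label{t2}
For every $M$, the following holds on each connected component of $\cM=\cM(M)$.
\begin{itemize}
\item[(a)] Exactly $\oh\dim\cM-c$ of the Hitchin integrals are independent. They form a complete set if and only if $M$ is multiplicity-free. For $M=T^*\cX$ this holds if and only if $\cX$ is spherical.
\item[(b)] Together with the $K$-invariant rational functions on $M$, they give $\oh\dim\cM+c$ independent functions that commute with all Hitchin integrals. Thus for $c>0$ the system is degenerately integrable.
\item[(c)] If $M$ is affine or a cotangent bundle, every non-empty level set has pure dimension $\oh\dim\cM+c$. If in addition $c=0$, every such level set is Lagrangian.
\item[(d)] If $c=0$, then on a dense open subset $\cM^\circ$ the reduction by the commuting Casimir flows is locally a usual system $\cM(\cO)$. The number of additional degrees of freedom is $r\le n\operatorname{rank}G$.
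\end{itemize}
\end{theorem}

\begin{theorem}\label{t3}
(a) For every orbit $\cO$, a general level set in each component of the stable part of $\cM(\cO)$ is a finite union of abelian varieties.

(b) Let $c=0$, and let the orbit $\cO$ in Theorem \ref{t2}(d) be semisimple. Then the components of the level sets in $\cM^\circ$ that lie over these abelian varieties are commutative complex Lie groups. Each is an extension of an abelian variety by $(\mC^*)^r$.
\end{theorem}

The systems of \cite{Ol} have $c=0$ and $r=N-1$, which by (d) is the maximum for one marked point.

To our knowledge, Theorems \ref{t1} and \ref{t3}(a) are new in this generality even though they involve no extension. Integrability on generic symplectic leaves is due to Markman and Bottacin \cite{Ma,Bo} for $\mathrm{GL}(N)$, and to Li and Nie \cite{LN} for the spin CM systems. As stressed in \cite{BKV,LL}, it does not imply integrability on a given leaf. Baraglia, Kamgarpour and Varma \cite{BKV} treat cotangent bundles of parahoric moduli spaces. Wang, Wen and Wen \cite{WWW1,WWW2} describe the generic fibres for nilpotent orbits in types $B$, $C$, $D$. Lee and Lee \cite{LL} treat arbitrary orbits of $\mathrm{GL}(N)$. Our proof does not use spectral curves, and it includes the rigid orbits of the exceptional groups.

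Two ideas come from earlier work. The first is that the global nilpotent cone is isotropic and controls the other fibres by scaling \cite{La,Fa,Gi,BD,BKV}. We prove a version of this for each residue orbit separately. The second is the link between collective integrability and multiplicity-free actions, due to Guillemin and Sternberg \cite{GS} and Mykytyuk \cite{My}.

Section 2 is preparatory and bounds the fibres of moment maps. As a by-product it proves the Lagrangian conjecture of Finkelberg, Ginzburg and Travkin \cite[Conjecture 1.1.1(a)]{FGT}, for which we know no earlier general proof. Section 3 proves the theorems, and Section 4 treats the elliptic systems. We consider only simple poles.

\section{Hamiltonian varieties and coadjoint orbits}

\subsection{Two invariants}

In this section $K$ is any connected complex reductive group. We identify $\fk^*$ with $\fk$ by an invariant form, and $\fb\supset\fn$ denote a Borel subalgebra and its nilradical. The Kirillov--Kostant form $\omega_\cO$ is normalized so that the inclusion $\cO\subset\fk$ is the moment map. Let $\chi:\fk\to\fk\quo K$ be the map given by the Casimir functions. By Kostant's theorem, each fibre of $\chi$ is a finite union of orbits.

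Let $(M,\omega,\mu)$ be a smooth irreducible Hamiltonian $K$-variety. Put $W=\overline{\mu(M)}$, and let $2d$ be the largest dimension of an orbit in $W$. Define $r$ and $c$ by
\begin{equation}\label{rc}
\dim W=2d+r,\qquad \dim M=2(d+r+c).
\end{equation}
Then $r=\dim\chi(W)\le\operatorname{rank}K$. Let $M^\circ$ be the dense open $K$-stable set on which $d\mu$ has rank $2d+r$, $d(\chi\mu)$ has rank $r$, and the orbit of $\mu(m)$ has dimension $2d$.

Take $m\in M^\circ$ and $s=\mu(m)$. Since $\ker d\mu=(\fk m)^\perp$, we have
\begin{equation}\label{gen}
\dim Km=2d+r,\qquad \dim K_sm=r,\qquad \dim\big(\mu^{-1}(s)\cap M^\circ\big)=r+2c .
\end{equation}
The kernel of $\omega$ on the fibre $\mu^{-1}(s)\cap M^\circ$ is $\fk_sm$. So $\omega$ has rank $2c$ on this fibre, and $c=0$ exactly when $Km$ is coisotropic.

Let $\cX$ be a smooth irreducible $K$-variety. Its complexity is the codimension of a general orbit of a Borel subgroup $B$, and $\cX$ is spherical if this number is zero. By Knop's theorem \cite{Kn}, \cite[\S8]{Ti}, the invariants $c$ and $r$ of $T^*\cX$ equal the complexity and the rank of $\cX$.

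\subsection{Coadjoint orbits}

We use the following result \cite[Theorem 3.3.7]{CG}. If $s\in\fb$ and $\cO$ is its orbit, then
\begin{equation}\label{CG}
\cO\cap(s+\fn)\ \text{ is a Lagrangian subvariety of }\cO .
\end{equation}
Subvarieties of an isotropic variety are isotropic \cite[\S1.3]{CG}. Hence $\omega_\cO$ pulls back to zero under any holomorphic map of a manifold into (\ref{CG}).

For a holomorphic map $f:Z\to\mu^{-1}(\cO)\subset M$ of a manifold $Z$, put
$$
\Omega_f=f^*\omega-(\mu f)^*\omega_\cO .
$$

\begin{lemma}\label{gauge}
For every holomorphic map $\gamma:Z\to K$ one has $\Omega_{\gamma f}=\Omega_f$.
\end{lemma}

\begin{proof}
The map $(f,\mu f)$ takes values in the zero level of the moment map of $(M\times\cO,\,\omega-\omega_\cO)$. Multiplication by $\gamma$ changes its differential by a group translation and by vectors tangent to the orbits. Translations preserve the form. On the zero level, vectors tangent to the orbits lie in the kernel of the differential of the moment map and are orthogonal to that kernel.
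\end{proof}

\begin{lemma}\label{levi}
Let $\fp=\fl+\fu$ be a parabolic subalgebra with Levi subgroup $L$, and let $\pr:\fp\to\fl$ be the projection. Suppose that $f:Z\to\cO\cap\fp$ is holomorphic and that $\pr f$ takes values in one $L$-orbit $\cO_L$. Then $f^*\omega_\cO=(\pr f)^*\omega_{\cO_L}$.
\end{lemma}

\begin{proof}
The moment map of $L$ on $\cO$ restricts to $\pr$ on $\cO\cap\fp$. By Lemma \ref{gauge} for $L$, we may assume locally that $\pr f$ is a constant $x$. Choose a Borel subalgebra $\fb$ with $x+\fu\subset\fb\subset\fp$. Then $f$ takes values in $\cO\cap(x+\fn)$, and both sides vanish by (\ref{CG}).
\end{proof}

\subsection{Fibres of the moment map}

\begin{proposition}\label{bound}
Let $M$ be a cotangent bundle $T^*\cX$, or let $M$ be affine. For every $s\in\mu(M)$, with orbit $\cO$,
\begin{equation}\label{ineq}
\dim\mu^{-1}(s)+\oh\dim\cO\le\oh\dim M+c .
\end{equation}
\end{proposition}

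\begin{proof}
\emph{Cotangent bundles.} We may assume $s\in\fb$. By (\ref{CG}) and equivariance, the left side of (\ref{ineq}) is at most $\dim\mu^{-1}(s+\fn)$. The condition $\mu\in s+\fn$ prescribes the restriction of a covector at $x$ to $T_x(Bx)$. Let $\cX_j$ be the union of the $B$-orbits of dimension $j$. The part of $\mu^{-1}(s+\fn)$ over $\cX_j$ then has dimension at most $\dim\cX_j+\dim\cX-j$. By Vinberg's theorem \cite{Vi}, \cite[\S5]{Ti}, the number $\dim\cX_j-j$ does not exceed the complexity of $\cX$. This gives (\ref{ineq}).

\emph{Affine varieties.} Losev \cite[Theorem 1.2.3]{Lo} proved that every fibre of $M\quo K\to\fk\quo K$ has codimension at least $r$ in $M\quo K$. By (\ref{gen}), $\dim M\quo K\le r+2c$. So these fibres have dimension at most $2c$.

Let $\Gamma$ be an irreducible component of $\mu^{-1}(\cO)$, and put $\Omega=\omega-\mu^*\omega_\cO$ on its smooth part. We show that $\Omega$ has generic rank at most $2c$. This suffices. Indeed, the graph of $\mu$ embeds $\Gamma$ in $M\times\cO$ with induced form $\Omega$, so linear algebra gives $\dim\Gamma\le\oh(\dim M+\dim\cO)+c$. On the other hand, $\dim\mu^{-1}(\cO)=\dim\cO+\dim\mu^{-1}(s)$.

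By the Hilbert--Mumford theorem in the form of Birkes and Richardson \cite{Bi}, each $m\in\Gamma$ has a one-parameter subgroup $\lambda$ such that
$$
p(m)=\lim_{t\to0}\lambda(t)m
$$
exists and has a closed $K$-orbit. For fixed $\lambda$, the points with this property form a constructible set $Y_\lambda\subset\Gamma$. There are countably many conjugacy classes of $\lambda$, so $KY_\lambda$ is dense in $\Gamma$ for some $\lambda$.

Let $L$ be the centralizer of this $\lambda$, and let $\fp=\fl+\fu$ be the sum of its non-negative weight spaces in $\fk$. The set $Y_\lambda$ is $L$-stable and $p$ is $L$-equivariant. We have $\mu(Y_\lambda)\subset\fp$ and $\mu p=\pr\mu$. This last map takes values in $\overline\cO\cap\fl$, which is a finite union of $L$-orbits. We can therefore choose a smooth irreducible $L$-stable locally closed $Z\subset Y_\lambda$ such that $KZ$ is dense in $\Gamma$, the set $Z_0=p(Z)$ is smooth and locally closed, and $\mu(Z_0)$ is one orbit $\cO_L$.

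By Lemma \ref{gauge}, the pull-back of $\Omega$ under the dominant map $K\times Z\to\Gamma$ comes from $Z$. It remains to bound its rank on $Z$. The map $(t,m)\mapsto\lambda(t)m$ extends to $\mC\times Z$. The pull-back of $\omega$ to $\{t\}\times Z$ is the same for all $t\neq0$, and hence also for $t=0$. Thus $\omega|_Z=p^*\omega$, and Lemma \ref{levi} gives
$$
\Omega|_Z=p^*\Omega_L,\qquad \Omega_L=(\omega-\mu^*\omega_{\cO_L})|_{Z_0}.
$$

By Lemma \ref{gauge} for $L$, the $L$-orbits are tangent to the kernel of $\Omega_L$. A fibre of $Z_0\to M\quo K$ consists of $\lambda$-fixed points of a single closed $K$-orbit. At such a point $m$, the tangent space to the fixed set of the orbit is $(\fk m)^\lambda=\fl m$. So the fibre is a finite union of $L$-orbits. Hence the generic rank of $\Omega_L$ is at most the dimension of the image of $Z_0$ in $M\quo K$. This image lies over the point $\chi(s)$, so its dimension is at most $2c$.
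\end{proof}

\begin{corollary}
If $M$ is smooth, affine and multiplicity-free, then every component of $\mu^{-1}(\fn)$ is Lagrangian. In particular, Conjecture 1.1.1(a) of \cite{FGT}, which asserts this for hyperspherical varieties, is true.
\end{corollary}

\begin{proof}
The set $\fn$ meets finitely many orbits. By (\ref{CG}) and (\ref{ineq}), $\dim\mu^{-1}(\fn)\le\oh\dim M$. The set $\mu^{-1}(\fn)$ is the zero level of the moment map of the solvable group $B$, so it is coisotropic \cite[Theorem 1.5.7]{CG}. (This reduction to (\ref{ineq}) is \cite[Proposition 2.1.1]{FGT}.)
\end{proof}

\subsection{Singular level sets}

The next lemma is of a standard type; compare \cite{Mat}.

\begin{lemma}\label{lag}
Let $h$ be a map from a smooth symplectic variety of dimension $2k$ to an affine space, with commuting components. If all non-empty fibres of $h$ have dimension $k$, then they are Lagrangian.
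\end{lemma}

\begin{proof}
Let $F$ be a component of $h^{-1}(a)$. Take $k$ general linear combinations $f=(f_1,\dots,f_k)$ of the components of $h-a$. Near a general point of $F$ we have $f^{-1}(0)=F$, and the fibres of $f$ have dimension $k$. We work near such a point.

Let $\ell\subset\mC^k$ be a general line through $0$, with coordinate $t$. Let $Y$ be a component of $f^{-1}(\ell)$ containing $F$. It has dimension $k+1$. The critical locus of $f$ has dimension less than $2k$, so it meets $f^{-1}(\ell\setminus0)$ in dimension at most $k$. Thus a general point of $Y$ is regular for $f$. There the fibre is Lagrangian, so $\omega\wedge dt=0$ on $Y$.

Consider a divisor of the normalization of $Y$ lying over $F$. Near a general point of it we can write $t=w^j$, where $w$ is a local coordinate. Then $\omega\wedge dw=0$. Hence $\omega$ vanishes on the divisor, and so on $F$.
\end{proof}

\section{Extensions of Hitchin systems}

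\subsection{The phase space and the integrals}

We return to the notation of the Introduction. Let $D$ be the divisor of marked points, $\kappa$ the canonical bundle, and $\delta=(g-1)\dim G$.

Let $\mathcal B$ be the moduli stack of $G$-bundles $E$ on $\Sigma$ with trivializations at the marked points. It is smooth of dimension $\delta+\dim K$, and $K$ acts on it by changing the trivializations. By Serre duality, a covector to $\mathcal B$ is a Higgs field $\Phi\in H^0(\ad E\otimes\kappa(D))$. The moment map is $\Res\Phi\in\fk=\fg^n$. For homogeneous generators $f_i$ of $\mC[\fg]^G$, of degrees $d_i$, the Hitchin map is
$$
h=(f_i(\Phi))\in\bigoplus_iH^0\big(\kappa(D)^{d_i}\big).
$$
Its leading polar coefficients are the Casimir functions $\chi(\Res\Phi)$. We use two standard facts \cite{Hi,Ma,Bo,BD,BLP}.

\begin{itemize}
\item[(H1)] Let $\cF\subset T^*\mathcal B$ be the open part on which $(E,\Phi)$ has a finite automorphism group. It is a smooth symplectic orbifold of dimension $2\dim\mathcal B$. The action of $K$ on it is locally free, so $\Res:\cF\to\fk$ is a submersion.
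\item[(H2)] The components of $h$ commute. They are spanned by the functions $f_i(\phi(0))$, where $\Phi=\phi(z)dz$ in a local coordinate at a point outside $D$. Up to the sign of $t$, the flow of such a function reglues the bundle around $z=0$ by $\exp\big(t\,\nabla f_i(\phi(z))/z\big)$, which commutes with $\Phi$.
\end{itemize}

The extended phase space is the symplectic quotient of $\cF\times M$, with the form $\omega-\omega_\cF$:
\begin{equation}\label{phase}
\cM(M)=\{(y,m)\in\cF\times M\mid\Res y=\mu(m)\}/K .
\end{equation}
By (H1) it is a smooth symplectic orbifold, and
\begin{equation}\label{dim}
\oh\dim\cM(M)=\delta+\oh\dim M=\delta+d+r+c
\end{equation}
whenever it is non-empty. The components of $h$ descend to commuting functions on it. Local arguments are made in orbifold charts. For a $K$-stable locally closed $Z\subset M$, we write $\cM(Z)$ for the part of (\ref{phase}) with $m\in Z$.

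\subsection{Arbitrary orbits}

\begin{proof}[Proof of Theorem \ref{t1}]
We will scale $\Phi$ to zero, which leads out of $\cF$. So we work in a smooth chart of the whole stack.

Every $G$-bundle occurs in a family, over a smooth connected variety $U$, whose Kodaira--Spencer map is everywhere surjective. Let $\tilde U\to U$ be the $G^n$-bundle of trivializations at the marked points. The map $\tilde U\to\mathcal B$ is smooth, say of relative dimension $e$. The maps $T\tilde U\to H^1(\ad E(-D))$ are surjective. Dualizing them, we see that the Higgs fields form a closed conical subvariety $\cH\subset T^*\tilde U$. The map $\cH\to T^*\mathcal B$ is smooth of relative dimension $e$, and the moment map of $T^*\tilde U$ restricts to $\Res$ on $\cH$.

\medskip\noindent\emph{Step 1. For a nilpotent orbit $\cO'\subset\fk$,}
\begin{equation}\label{nil}
\dim\{y\in\cH\mid h(y)=0,\ \Res y\in\cO'\}\le\dim\tilde U+\oh\dim\cO' .
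\end{equation}

Let $Z$ be a smooth irreducible locally closed subvariety of this set. Over $Z\times\Sigma$ the Higgs field is nilpotent. On a dense open subset its values lie in a single nilpotent orbit of $\fg$. The Jacobson--Morozov theorem attaches to a nilpotent element a canonical parabolic subalgebra, which is unchanged by scaling and contains the element in its nilradical. This gives a rational reduction of the family of bundles to a parabolic subgroup $P\subset G$.

Since $G/P$ is projective, the reduction is defined outside a closed subset of codimension at least two in $Z\times\Sigma$. This subset does not dominate $Z$. After shrinking $Z$, we thus have a $P$-bundle $E_P$ on all of $Z\times\Sigma$. The Higgs field takes values in the associated bundle $\fu(E_P)$, where $\fu$ is the nilradical of $\fp$.

Locally on $Z$, choose a holomorphic map $\gamma:Z\to K$ that moves the trivializations into $E_P$. Let $f:Z\to\cH$ be the resulting map. The Kodaira--Spencer classes of this family come from $H^1(\fp(E_P)(-D))$. They pair to zero with $\Phi$, because $(\fp,\fu)=0$. So $f$ pulls back the Liouville form of $T^*\tilde U$ to zero. Moreover, $\Res f$ takes values in $\cO'\cap\fu^{\oplus n}$, which is isotropic by (\ref{CG}). Therefore $\Omega_f=0$.

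By Lemma \ref{gauge}, the same holds for the original inclusion of $Z$. So the graph of $\Res|_Z$ is isotropic in $T^*\tilde U\times\cO'$, with the difference of the two symplectic forms. This proves (\ref{nil}).

\medskip\noindent\emph{Step 2. Other fibres.} Let $\dim\cO=2d$. Let $\cH_d\subset\cH$ be the closed conical subset on which the orbit of the residue has dimension at most $2d$. The zero fibre of $h|_{\cH_d}$ is a finite union of sets (\ref{nil}) with $\dim\cO'\le2d$. So its dimension is at most $\dim\tilde U+d$.

Consider the points of $\cH_d$ at which the local fibre dimension of $h|_{\cH_d}$ exceeds $\dim\tilde U+d$. They form a closed set, by Chevalley's semicontinuity theorem. This set is stable under $\Phi\mapsto t\Phi$, since the $f_i$ are homogeneous. If it were non-empty, it would contain a point with $\Phi=0$, contradicting the bound on the zero fibre. Hence all fibres of $h|_{\cH_d}$ have dimension at most $\dim\tilde U+d$.

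\medskip\noindent\emph{Step 3. The quotient.} We have $\cM(\cO)=(\cF\cap\Res^{-1}\cO)/K$. Passing from the chart to this quotient lowers dimensions by $e+\dim K=\dim\tilde U-\delta$. So the level sets in $\cM(\cO)$ have dimension at most $\delta+d=\oh\dim\cM(\cO)$. Since the integrals commute, $h$ has rank at most $\oh\dim\cM(\cO)$, which gives the opposite inequality for every component of a level set. Now apply Lemma \ref{lag}.
\end{proof}

\subsection{Arbitrary Hamiltonian varieties}

\begin{proof}[Proof of Theorem \ref{t2}]
Fix a value $a$ of $h$. It determines $\chi(\Res\Phi)$, so it allows only finitely many residue orbits. Let $Z\subset M$ be $K$-stable and locally closed, and let $\cO\ni s$ be one of these orbits. The map $(y,m)\mapsto(y,\mu(m))$ makes $\cM(Z\cap\mu^{-1}\cO)$ a locally trivial orbifold bundle over $\cM(\cO)$, with fibre $Z\cap\mu^{-1}(s)$. By Theorem \ref{t1}, the level set $h=a$ in $\cM(Z)$ is a finite union of pieces of dimension
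\begin{equation}\label{count}
\delta+\oh\dim\cO+\dim\big(Z\cap\mu^{-1}(s)\big).
\end{equation}

(a) Since $\Res$ is a submersion, so is the projection to $M$ of the constraint set in (\ref{phase}). Hence $\cM^\circ=\cM(M^\circ)$ is dense in every component of $\cM$. Take $Z=M^\circ$. By (\ref{gen}) and (\ref{dim}), the number (\ref{count}) equals
$$
\delta+d+r+2c=\oh\dim\cM+c .
$$
So the generic rank of $h$ is $\oh\dim\cM-c$. The statement on $T^*\cX$ follows from Knop's theorem.

(b) Invariant functions on $M$ commute with $h$, because they depend on the other factor of $\cF\times M$. By Rosenlicht's theorem, the rational invariants separate the orbits in a dense open subset of $M$. For a general orbit $Z=Km$ we have $Z\cap\mu^{-1}(s)=K_sm$. Then (\ref{count}) equals $\delta+d+r=\oh\dim\cM-c$. This is the dimension of a general joint level set.

(c) Take $Z=M$. By Proposition \ref{bound}, the number (\ref{count}) is at most $\oh\dim\cM+c$. By (a) and semicontinuity, no component of a level set has smaller dimension. For $c=0$ apply Lemma \ref{lag}.

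(d) The flow of a Casimir function $f\circ\mu$ is
\begin{equation}\label{cas}
(y,m)\mapsto\big(y,\exp(t\nabla f(s))\,m\big),\qquad s=\mu(m).
\end{equation}
It preserves $s$. On $M^\circ$, exactly $r$ of these vector fields are independent. By (\ref{gen}) with $c=0$, they span the tangent spaces to the fibres of $\mu$. These fibres are isotropic, so Lemma \ref{gauge} gives $\omega=\mu^*\omega_\cO$ on $M^\circ\cap\mu^{-1}\cO$.

Thus a level set of the Casimir functions in $\cM^\circ$ is a finite union of bundles over spaces $\cM(\cO)$ with $\dim\cO=2d$. The Casimir flows span the fibres of these bundles, and the symplectic form and $h$ are pulled back from $\cM(\cO)$. Finally, $\oh\dim\cM-\oh\dim\cM(\cO)=r\le\operatorname{rank}K$.
\end{proof}

\subsection{Liouville tori}

We need two more standard facts \cite[\S2.8]{Sch}, \cite{GGM}.

\begin{itemize}
\item[(H3)] Semistable $\kappa(D)$-twisted $G$-Higgs bundles of a given topological type have a coarse moduli space $\mathbf M$. Its points are the polystable Higgs bundles, the stable ones form an open subset, and $h$ is projective on $\mathbf M$.
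\item[(H4)] The polystable Higgs bundles are those induced from stable $L$-Higgs bundles of degree zero, where $L\subseteq G$ is a Levi subgroup. A stable $L$-Higgs bundle has only central infinitesimal automorphisms.
\end{itemize}

Stable $L$-Higgs bundles with residues in a fixed $L^n$-orbit form a symplectic orbifold $\cM_L$. It is constructed as in (\ref{phase}), with $L^n$ modulo the diagonal connected centre in place of $K$, and (H2) holds for it. In degree zero, the induction map $\cM_L\to\mathbf M$ has finite fibres. Indeed, the reduction to $L$ is determined by the action of the connected centre of $L$. This centre is a maximal torus in the automorphism group of the induced Higgs bundle, and maximal tori are conjugate.

\begin{proof}[Proof of Theorem \ref{t3}]
(a) Let $\cC$ be a component of the stable part of $\cM(\cO)$, of dimension $2k$. By Theorem \ref{t1}, $\dim h(\cC)=k$. Let $\overline\cC$ be its closure in $\mathbf M$, and put $\partial=\overline\cC\setminus\cC$. Then $\dim\partial<2k$. We claim that $\dim h(\partial)<k$.

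If $\phi$ lies in a parabolic subalgebra, then so does $\nabla f(\phi)$ for every invariant polynomial $f$. Hence the regluings in (H2) preserve the $\Phi$-invariant parabolic reductions. They also preserve their degrees, which are continuous in $t$. So they preserve stability and semistability, and they preserve $\cC$. They can be performed in families, so they also preserve $\overline\cC$ and $\partial$. For $\phi\in\fl$ we have $\nabla f(\phi)=\nabla(f|_\fl)(\phi)$. Therefore, on induced bundles, the regluings are the Hamiltonian flows on $\cM_L$ of the restricted integrals.

By (H4), $\partial$ is covered by the images of countably many spaces $\cM_L$, where $L=G$ is allowed. Let $S$ be an irreducible component of the preimage of $\partial$ in one of them. It is invariant under the flows. Put $j=\dim h(S)$. At a general point of $S$, some $j$ integrals have independent differentials along $S$. Their Hamiltonian vector fields on $\cM_L$ are independent, and they are tangent both to $S$ and to the level sets. Hence
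$$
2j\le\dim S\le\dim\partial<2k .
$$
This proves the claim.

By (H3), a general level set in $\cC$ is therefore projective, and it consists of points where $h$ has rank $k$. The finite automorphism group of such a point fixes $k$ independent integrals and their vector fields. So it acts trivially on the tangent space, and the level set is smooth. The commuting flows act transitively on each of its components. Each component is thus a projective complex torus.

(b) Let $A$ be one of these tori, and let $\tilde A$ be a component of its preimage in $\cM^\circ$. The regluings leave the point $m$ unchanged, so the flows are complete on $\tilde A$. They span its tangent spaces, since they span those of $A$ and the Casimir flows span the fibres. So $\tilde A$ is the quotient of a vector space by a discrete subgroup, and $\tilde A\to A$ is a surjective homomorphism for a suitable choice of origins.

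The kernel has finitely many components. Its identity component is an orbit of the flows (\ref{cas}). For semisimple $s$, the gradients $\nabla f(s)$ lie in the Lie algebra of the connected centre of $K_s$, which is an algebraic torus. The identity component of the kernel is therefore an $r$-dimensional orbit of this torus, and so is $(\mC^*)^r$. The quotient of $\tilde A$ by it is isogenous to $A$.
\end{proof}

\section{Extensions of elliptic integrable systems}

Let $\Sigma=\mC/(\mZ+\tau\mZ)$, with one marked point $z=0$. Then $\delta=0$. The Higgs field is $L(z)dz$, where $L(z)$ is the Lax operator, and its residue is $\bX=\mu(m)$.

\subsection{Extensions of the Euler--Arnold top}

\noindent\textbf{Lax operator and integrals.}
Let $G=\mathrm{PGL}(N)$ and $K=\SL(N)$. Let $Q=\operatorname{diag}(e^{2\pi ij/N})$, and let $\Lambda$ be the cyclic shift, with $\Lambda_{j,j+1}=1$. The bundle $E$ with multipliers $Q$ and $\Lambda$ is stable, and $H^0(\ad E)=H^1(\ad E)=0$. So each $\bX\in\mathrm{sl}(N)$ is the residue of a unique Lax operator with
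$$
L(z+1)=QL(z)Q^{-1},\qquad L(z+\tau)=\Lambda L(z)\Lambda^{-1}.
$$
The bundle $E$ defines an open subset of $\mathcal B$, namely the quotient of $G$ by the finite group $\operatorname{Aut}E$. By (\ref{phase}), the corresponding open subset of $\cM(M)$ is $M$ itself, modulo a finite group.

The Hitchin integrals are the coefficients in the expansions
$$
\tr L(z)^k=I_{0,k}+I_{2,k}\,\wp(z)+\dots+I_{k,k}\,\wp^{(k-2)}(z),\qquad k=2,\dots,N .
$$
Among them is the Hamiltonian of the top,
$$
H^{ET}=-\oh I_{0,2}=\oh\tr\big(\bX J(\bX)\big),\qquad
J(Q^{\alpha_1}\Lambda^{\alpha_2})=\wp\Big(\frac{\alpha_1+\alpha_2\tau}{N}\Big)Q^{\alpha_1}\Lambda^{\alpha_2}.
$$
Theorem \ref{t2} gives the following.

\begin{corollary}
On any smooth irreducible Hamiltonian $\SL(N)$-variety $M$, exactly $\oh\dim M-c$ of the functions $I_{j,k}\circ\mu$ are independent. On $T^*\cX$ they form a complete set if and only if $\cX$ is spherical, and then all their level sets are Lagrangian.
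\end{corollary}

Kr\"amer \cite{Kr} classified the proper connected reductive subgroups $R\subset\SL(N)$ for which $\cX=R\backslash\SL(N)$ is spherical. His list, with the known ranks, now gives all extensions of the top with such a configuration space for which the spectral integrals are complete.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
$R$ & independent integrals & additional degrees of freedom\\
\hline
$\mathrm{SO}(N)$ & $\oh N(N+1)-1$ & $N-1$\\
$\mathrm{Sp}(N)$, $N\ge4$ even & $\oh N(N-1)-1$ & $\oh N-1$\\
$\mathrm{Sp}(N-1)$, $N$ odd & $\oh N(N+1)-1$ & $N-1$\\
$\mC^*\cdot\mathrm{Sp}(N-1)$, $N$ odd & $\oh N(N+1)-2$ & $N-2$\\
$\mathrm S(\mathrm{GL}(k)\times\mathrm{GL}(N-k))$, $2k\le N$ & $2k(N-k)$ & $k$\\
$\SL(k)\times\SL(N-k)$, $2k<N$ & $2k(N-k)+1$ & $k+1$\\
\hline
\end{tabular}
\end{center}

The first row is the system of \cite{Ol}. The third is a second extension of the same maximal size. Whenever the middle entry is less than $\oh N(N+1)-1$, the functions $I_{j,k}$ satisfy relations, and counting them does not decide integrability.

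\medskip\noindent\textbf{Darboux variables.}
For the first two rows, take matrices $\cP,\cQ$ that are both symmetric or both skew-symmetric, with the form $\oh\tr\,d\cP\wedge d\cQ$. Impose $\tr\cP\cQ=0$, together with $\det\cQ=1$ or $\operatorname{Pf}\cQ=1$ respectively. The residue is $\bX=\cP\cQ$. With $J=J(\bX)$ we have $dH^{ET}=\tr(\cQ J\,d\cP)+\tr(J\cP\,d\cQ)$. In both cases the equations of motion are therefore
\begin{equation}\label{eom}
\dot\cQ=\cQ J+J^T\cQ,\qquad \dot\cP=-J\cP-\cP J^T .
\end{equation}
They preserve the constraints and imply the equation of the top, $\dot\bX=[\bX,J]$.

In the symmetric case, (\ref{eom}) reduces to the top by one quadrature. Write $\bX=\gamma^{-1}\nu\gamma$, where $\gamma(t)\in\SL(N)$ and $\nu$ is constant and diagonal with distinct entries. The equation of the top says that $A=\gamma J\gamma^{-1}-\dot\gamma\gamma^{-1}$ is diagonal. Since $\cQ$ and $\cQ\bX$ are symmetric, $\cQ=\gamma^T\Delta\gamma$ with $\Delta$ diagonal. Substitution in (\ref{eom}) gives
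$$
\Delta(t)=\Delta(0)\exp\Big(2\int_0^tA\,dt'\Big).
$$
The torus $(\mC^*)^{N-1}$ of Theorem \ref{t3}(b) acts by rescaling $\Delta$ at fixed $\bX$.

\subsection{Extensions of the Calogero--Moser system}

Let $G$ be any simple adjoint group, with Cartan subgroup $H^\mC$ and Cartan subalgebra $\fh$. Choose root vectors with $(E_\alpha,E_{-\alpha})=1$. Let $\fh'$ be the set of $u\in\fh$ such that $\alpha(u)\notin\mZ+\tau\mZ$ for all roots $\alpha$. The bundles $E_u$ with multipliers $1$ and $e^{-2\pi iu}$ satisfy $H^0(\ad E_u)=H^1(\ad E_u)=\fh$, and they form a versal family.

Over this family, the reduction (\ref{phase}) is the usual derivation of the spin CM system \cite{Ne,ER}, with the orbit replaced by $M$. The phase space is locally $T^*\fh'\times(M\quo H^\mC)$, where $M\quo H^\mC$ here denotes the symplectic quotient. The moment constraint says that $\bX$ has no Cartan part, so $\bX=\sum_\alpha X_\alpha E_\alpha$. The Lax operator and the Hamiltonian are
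$$
L(z)=v+\sum_\alpha X_\alpha\,\frac{\vartheta'(0)\,\vartheta(\alpha(u)+z)}{\vartheta(\alpha(u))\,\vartheta(z)}\,E_\alpha,\qquad
H^{CM}=\oh(v,v)-\oh\sum_\alpha X_\alpha X_{-\alpha}\,\wp(\alpha(u)).
$$
Here $v\in\fh$ is the momentum and $\vartheta$ is the odd theta function. The automorphism group of the Higgs bundle is finite exactly when the roots with $X_\alpha\ne0$ span $\fh^*$. We call this the regular part of the phase space. If it is non-empty, its dimension is $\dim M$.

\begin{corollary}
On each component of the regular part, exactly $\oh\dim M-c$ spectral invariants of $L(z)$ are independent. In particular, the elliptic spin CM system of any simple Lie algebra is Liouville integrable there for every coadjoint orbit. Its extension by $T^*\cX$ has a complete set of spectral integrals if and only if $\cX$ is spherical.
\end{corollary}

For $G=\mathrm{PGL}(N)$ and $\cX=\mathrm{SO}(N)\backslash\SL(N)$ this is the second system of \cite{Ol}. Its regular part is non-empty, since a traceless companion matrix has zero diagonal and finite stabilizer in $H^\mC$.

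For an example outside the classical types, take the six-dimensional minimal orbit of $G_2$, which is rigid. Let $\theta$ be the highest root and $\beta$ the long simple root. The orbit contains $\exp(\ad E_{-\beta})E_\theta$, whose only non-zero components correspond to the roots $\theta$ and $\theta-\beta$. So the regular part is non-empty, and it carries an integrable elliptic CM system with three degrees of freedom.

\begin{thebibliography}{WWW2}
\small
\bibitem[BKV]{BKV} D. Baraglia, M. Kamgarpour, R. Varma, Complete integrability of the parahoric Hitchin system, arXiv:1608.05454.
\bibitem[BD]{BD} A. Beilinson, V. Drinfeld, Quantization of Hitchin's integrable system and Hecke eigensheaves, preprint.
\bibitem[Bi]{Bi} D. Birkes, Orbits of linear algebraic groups, Ann. of Math. 93 (1971), 459--475.
\bibitem[BLP]{BLP} I. Biswas, M. Logares, A. Pe\'on-Nieto, Moduli spaces of framed $G$-Higgs bundles and symplectic geometry, arXiv:1902.06490.
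\bibitem[Bo]{Bo} F. Bottacin, Symplectic geometry on moduli spaces of stable pairs, Ann. Sci. \'Ecole Norm. Sup. 28 (1995), 391--433.
\bibitem[CG]{CG} N. Chriss, V. Ginzburg, Representation Theory and Complex Geometry, Birkh\"auser, 1997.
\bibitem[ER]{ER} B. Enriquez, V. Rubtsov, Hitchin systems, higher Gaudin operators and $r$-matrices, arXiv:alg-geom/9503010.
\bibitem[Fa]{Fa} G. Faltings, Stable $G$-bundles and projective connections, J. Algebraic Geom. 2 (1993), 507--568.
\bibitem[FP]{FP} L. Feh\'er, B. G. Pusztai, A class of Calogero type reductions of free motion on a simple Lie group, Lett. Math. Phys. 79 (2007), 263--277.
\bibitem[FGT]{FGT} M. Finkelberg, V. Ginzburg, R. Travkin, Lagrangian subvarieties of hyperspherical varieties, arXiv:2310.19770.
\bibitem[GGM]{GGM} O. Garc\'ia-Prada, P. Gothen, I. Mundet i Riera, The Hitchin--Kobayashi correspondence, Higgs pairs and surface group representations, arXiv:0909.4487.
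\bibitem[Gi]{Gi} V. Ginzburg, The global nilpotent variety is Lagrangian, arXiv:alg-geom/9704005.
\bibitem[GS]{GS} V. Guillemin, S. Sternberg, Multiplicity-free spaces, J. Differential Geom. 19 (1984), 31--56.
\bibitem[Hi]{Hi} N. Hitchin, Stable bundles and integrable systems, Duke Math. J. 54 (1987), 91--114.
\bibitem[KLOZ]{KLOZ} S. Kharchev, A. Levin, M. Olshanetsky, A. Zotov, Calogero--Sutherland system with two types interacting spins, JETP Lett. 106 (2017).
\bibitem[Kn]{Kn} F. Knop, Weylgruppe und Momentabbildung, Invent. Math. 99 (1990), 1--23.
\bibitem[Kr]{Kr} M. Kr\"amer, Sph\"arische Untergruppen in kompakten zusammenh\"angenden Liegruppen, Compositio Math. 38 (1979), 129--153.
\bibitem[La]{La} G. Laumon, Un analogue global du c\^one nilpotent, Duke Math. J. 57 (1988), 647--671.
\bibitem[LL]{LL} J. C. Lee, S. Lee, Symplectic leaves of meromorphic Hitchin systems, arXiv:2606.31123.
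\bibitem[LOZ]{LOZ} A. Levin, M. Olshanetsky, A. Zotov, Generalizations of parabolic Higgs bundles, real structures and integrability, arXiv:2012.15529.
\bibitem[LN]{LN} L.-C. Li, Z. Nie, Liouville integrability of a class of integrable spin Calogero--Moser systems and exponents of simple Lie algebras, arXiv:1007.3898.
\bibitem[Lo]{Lo} I. Losev, Algebraic Hamiltonian actions, Math. Z. 263 (2009); arXiv:math/0601023.
\bibitem[Ma]{Ma} E. Markman, Spectral curves and integrable systems, Compositio Math. 93 (1994), 255--290.
\bibitem[Mat]{Mat} D. Matsushita, Equidimensionality of Lagrangian fibrations on holomorphic symplectic manifolds, Math. Res. Lett. 7 (2000), 389--391.
\bibitem[My]{My} I. Mykytyuk, On the integrability of invariant Hamiltonian systems with homogeneous configuration spaces, Math. USSR-Sb. 57 (1987), 527--546.
\bibitem[Ne]{Ne} N. Nekrasov, Holomorphic bundles and many-body systems, Comm. Math. Phys. 180 (1996), 587--603.
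\bibitem[Ol]{Ol} M. Olshanetsky, Integrable extensions of classical elliptic integrable systems, preprint ITEP-TH-8/21, arXiv, March 2021.
\bibitem[Sch]{Sch} A. Schmitt, Geometric Invariant Theory and Decorated Principal Bundles, European Mathematical Society, 2008.
\bibitem[Ti]{Ti} D. Timashev, Homogeneous Spaces and Equivariant Embeddings, Springer, 2011.
\bibitem[Vi]{Vi} E. Vinberg, Complexity of actions of reductive groups, Funct. Anal. Appl. 20 (1986), 1--11.
\bibitem[WWW1]{WWW1} B. Wang, X. Wen, Y. Wen, Springer correspondence and mirror symmetries for parabolic Hitchin systems, arXiv preprint, 2024.
\bibitem[WWW2]{WWW2} B. Wang, X. Wen, Y. Wen, On the generic fibers and true base of parabolic $\mathrm{SO}_{2n}$-Hitchin systems, arXiv:2508.15714.
\end{thebibliography}

\end{document}
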